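\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\setG}{\mathcal G}
\newcommand{\setI}{\mathcal I}
\newcommand{\setP}{\mathcal P}
\newcommand{\setR}{\mathcal R}
\newcommand{\setS}{\mathcal S}
\newcommand{\setU}{\mathcal U}
\newcommand{\setW}{\mathcal W}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent {\bf Proof.}}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Spectrum assignment over matrix-weighted graphs}
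\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Static coupling of identical LTI systems is considered, where each
pair of neighbors shares a relative output with its own output
matrix. Observability of such an array is known to be equivalent to
the connectivity of a matrix-weighted graph. It is shown here that
the same condition is necessary and sufficient for the whole
spectrum of the disagreement dynamics to be assignable by constant
gains, through which each system feeds back only its own relative
outputs. Every monic polynomial of the right degree is attained
exactly, and the gains are real when the array and the polynomial
are real. No assumption is made on the system matrix or on the
topology, and no individual link needs to be detectable. It follows
that an array can be synchronized by static coupling if and only if
it is detectable, in continuous and in discrete time, and that an
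observable discrete-time array can be synchronized in finitely many
steps.
\end{abstract}

\section{Introduction}

Much of the usefulness of observability comes from the pole
placement theorem \cite{wonham67}: a pair $[C,\,A]$ is observable
exactly when $A-GC$ can be given any characteristic polynomial by a
choice of $G$. This is a statement about two copies of a system,
for $A-GC$ governs the difference $x_{1}-x_{2}$ when one copy is
corrected by the signal $C(x_{1}-x_{2})$. With $q$ copies and
relative outputs $y_{ij}=C_{ij}(x_{i}-x_{j})$, the corresponding
closed loop is
\begin{equation}\label{eqn:loop}
{\dot x}_{i}=Ax_{i}-\sum_{j=1}^{q}G_{ij}C_{ij}(x_{i}-x_{j})\,,\qquad
i=1,\,2,\,\ldots,\,q\,.
\end{equation}

Tuna \cite{tuna16} extended the notion of observability to such
arrays. His main theorem says that an array is observable if and
only if its matrix-weighted interconnection graph is connected, and
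if and only if each of its eigengraphs, one for every eigenvalue of
$A$, is connected. We ask whether this condition also yields pole
placement. The classical theorem, applied to the array as a whole,
does not answer the question, because it would feed every output to
every system. In \eqref{eqn:loop} the output $y_{ij}$ reaches the
systems $i$ and $j$ only.

If the links with observable $[C_{ij},\,A]$ contain a spanning
tree, synchronization is easy: let each system follow its parent.
An observable array, however, may have no observable link at all
\cite{tuna16}. Different modes must then travel along different
trees, possibly crossing a link in opposite directions, while the
output of that link mixes them. When these modes are unstable they
cannot be treated by a weak coupling either.

Let us recall what is known. For commensurable output matrices
$C_{ij}=w_{ij}C$, synchronizing gains can be obtained from a
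Riccati equation \cite{tuna08}. The incommensurable problem
\eqref{eqn:loop} was posed in \cite{tuna14}, which is the closest
earlier work. There the graph is connected, every nonzero link is
detectable, and in addition either $A$ is neutrally stable or the
links admit a common Lyapunov matrix satisfying an inequality that
involves the algebraic connectivity. In discrete time only the
neutrally stable case is obtained; the author reports that he could
not extend the other. General observable discrete-time arrays are
synchronized in \cite{tuna19}, under the more restrictive relative
actuation, by a dynamic algorithm that exchanges internal variables
and solves differential equations between time steps. Additional
dynamics are also the means by which the spectrum is assigned in
decentralized control \cite{wang73,corfmat76} and in the
distributed observer of \cite{wang18}. For static output feedback,
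arbitrary real pole placement is known for generic plants with
sufficiently many gains \cite{wang96,rosenthal95}, and with as many
gains as poles it can fail on an open set of plants
\cite{eremenko02}. Results on generic plants do not apply to
\eqref{eqn:loop}, where the gain is sparse and every eigenvalue is
repeated. To our knowledge it was not known even whether every
observable array can be synchronized by \eqref{eqn:loop}.

In this paper we show that the pole placement theorem holds for
arrays with no further hypothesis. An array of $q$ systems of order
$n$ is observable if and only if all the $n(q-1)$ eigenvalues that
govern the differences $x_{i}-x_{j}$ in \eqref{eqn:loop} can be
placed at will (Theorem~\ref{thm:main}). This holds over the reals
as well as over the complex numbers. As a consequence,
detectability is the exact condition for synchronization by static
coupling (Corollary~\ref{cor:det}).

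The proof borrows two ideas. One is to perturb an infinite gain at
which the closed-loop determinant vanishes identically; see Wang
\cite{wang96}, Leventides and Karcanias \cite{leventides95}, and
Rosenthal, Schumacher, and Willems \cite{rosenthal95}. The other is
the nilpotent-Jacobian method of Drew, Johnson, Olesky, and van den
Driessche \cite{drew00}. We make the gains infinite along a
spanning tree. The first idea then controls all but $q-1$
coefficients of the determinant, and the second takes care of the
rest. Our work consists in showing that every observable array has
a gain to which both apply. This is done in
Section~\ref{sec:pencil}; the main results follow in
Section~\ref{sec:main}.

\section{Preliminaries and notation}

Throughout, $\F$ is $\Real$ or $\Complex$, and $q\geq 2$. An array
$[(C_{ij}),\,A]$ is given by $A\in\F^{n\times n}$ and
$C_{ij}=C_{ji}\in\F^{m_{ij}\times n}$, with $C_{ii}=0$. It is {\em
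observable} ({\em detectable}) if all solutions of the uncoupled
systems ${\dot x}_{i}=Ax_{i}$ with identically zero outputs
$y_{ij}$ satisfy $x_{i}\equiv x_{j}$ (respectively,
$x_{i}(t)-x_{j}(t)\to 0$) for all $i,\,j$.

For matrices $H_{ij}=H_{ji}$ with a common number of columns,
$\Gamma(H_{ij})$ is the graph with weights $H_{ij}^{*}H_{ij}$. It
is {\em connected} if its Laplacian annihilates only the vectors
with equal blocks, that is, if the equations
$H_{ij}(x_{i}-x_{j})=0$ force $x_{1}=\cdots=x_{q}$. Let $W_{ij}$ be
the observability matrix of $[C_{ij},\,A]$, and let the columns of
$V_{\mu}$ be a basis of the complex eigenspace of $A$ for the
eigenvalue $\mu$. Then $\Gamma(W_{ij})$ is the {\em interconnection
graph} and the $\Gamma(C_{ij}V_{\mu})$ are the {\em eigengraphs}.

\begin{proposition}[{\cite[Theorems~1 and 2]{tuna16}}]\label{prop:tuna}
Observability of the array, connectivity of $\Gamma(W_{ij})$, and
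connectivity of all the eigengraphs are equivalent. The array is
detectable if and only if the eigengraphs with ${\rm Re}\,\mu\geq
0$ are connected.
\end{proposition}

Let $\setS_{n}\subset(\F^{n})^{q}$ be the subspace of vectors with
equal blocks. We work on the quotient $X=(\F^{n})^{q}/\setS_{n}$
and set
\[
r=q-1\,,\qquad N=\dim X=nr\,,\qquad D=N-r\,.
\]
The map induced on $X$ by $I_{q}\otimes A$ is $\Ab$. A covector on
$X$ is a row $z=(z^{1},\,\ldots,\,z^{q})$ whose blocks add up to
zero. For a set $S$ of vertices we write $z(S)=\sum_{i\in S}z^{i}$.

We regard each row $c$ of each $C_{ij}$, $i<j$, as a separate {\em
edge} $e$ with ends $i$ and $j$. Its covector $\Cb_{e}$ has the
blocks $c_{e}^{i}=c$ and $c_{e}^{j}=-c$, and is zero elsewhere. The
set of edges is $E$, and $\Cb:X\to\F^{E}$ has the rows $\Cb_{e}$.
The array is observable exactly when $[\Cb,\,\Ab]$ is observable in
the usual sense, a property unaffected by complexification.

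A {\em local gain} is a matrix $\Gb$ with columns
$g_{e}\in(\F^{n})^{q}$, $e\in E$, such that $g_{e}$ vanishes
outside the two ends of $e$. We read it as a map $\F^{E}\to X$.
Choosing all the $G_{ij}\in\F^{n\times m_{ij}}$ is the same as
choosing a local gain: the two blocks of $g_{e}$ are the
corresponding columns of $G_{ij}$ and $-G_{ji}$. The closed loop
\eqref{eqn:loop} acts as $A$ on $\setS_{n}$, whatever the gains,
and induces $\Ab-\Gb\Cb$ on $X$.

\begin{definition}
The {\em disagreement polynomial} of \eqref{eqn:loop} is
$\det(sI-\Ab+\Gb\Cb)$.
\end{definition}

From here to the end of Section~\ref{sec:pencil} the array is
assumed observable. Fix a minimal nonzero $A$-invariant subspace
$U\subset\F^{n}$ and let $k=\dim U$. Thus $k=1$, or $k=2$ and
$\F=\Real$. Let $\chi(s)=\sum_{t=0}^{k}\chi_{t}s^{k-t}$ be the
characteristic polynomial of $A|_{U}$, which is irreducible. Let
$\nu(s)$ be the minimal polynomial of $A$ on $\F^{n}/U$ (with
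$\nu=1$ if $U=\F^{n}$), and put
\[
\delta=k+\deg\nu\,.
\]
Since $\chi(A)\nu(A)=0$, the minimal polynomial of $A$ has degree
at most $\delta$. The image of $U^{q}$ in $X$ is $X_{U}$. If a row
$c$ is nonzero on $U$, then the rows $cA^{t}$, $0\leq t<k$, are
independent on $U$, because their common null space in $U$ is a
proper invariant subspace.

\begin{lemma}\label{lem:tree}
There is a spanning tree $T\subset E$ such that the covectors
$\Cb_{e}\Ab^{t}$, $e\in T$, $0\leq t<k$, restrict to a basis of the
dual of $X_{U}$.
\end{lemma}

\begin{proof}
The edges whose rows are nonzero on $U$ connect all the vertices.
Otherwise the states equal to a vector of $U$ on one component and
to zero elsewhere would form a nonzero invariant subspace of ${\rm
null}\,\Cb$. Choose $T$ among these edges. A vector of $U^{q}$
annihilated by the listed covectors has equal blocks at the ends of
each edge of $T$, so it is zero in $X$. There are $kr=\dim X_{U}$
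covectors.
\end{proof}

Fix such a $T$. In particular the rows of the submatrix $\Cb_{T}$
are independent. For $\eta\in\F^{T}$ let $H_{\eta}$ be the diagonal
$E$-by-$E$ matrix with entries $\eta_{e}$ on $T$ and $1$ off $T$.
Define
\[
\Delta(s;\Gb,\eta)=\det\left[\begin{array}{cc}sI-\Ab&\Gb\\-\Cb&H_{\eta}\end{array}\right]\,.
\]
If no $\eta_{e}$ is zero, then $\Gb H_{\eta}^{-1}$ is a local gain
and
\begin{equation}\label{eqn:schur}
\Delta(s;\Gb,\eta)=\Big(\prod_{e\in
T}\eta_{e}\Big)\det(sI-\Ab+\Gb H_{\eta}^{-1}\Cb)\,.
\end{equation}
Hence $\eta=0$ stands for infinite gain on the tree. Near this
value the leading coefficients of $\Delta$ are governed by the
$r$-by-$r$ matrix $K(\Gb)=\Cb_{T}\Gb_{T}$, where $\Gb_{T}$ consists
of the columns in $T$. For any square matrix $K$ we define
$\kappa_{j}(K,\eta)$ by
\[
\det(\sigma\diag\eta+K)=\sum_{j}\kappa_{j}(K,\eta)\sigma^{j}\,.
\]
The polynomials over $\F$ of degree at most $d$ form the space
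$\setP_{d}$.

\begin{lemma}\label{lem:scale}
For $0\leq j\leq r$, the coefficient of $s^{D+j}$ in
$\Delta(s;\Gb,\varepsilon\eta)$ is
$\varepsilon^{j}\tilde\kappa_{j}(\varepsilon,\Gb,\eta)$, where
$\tilde\kappa_{j}$ is a polynomial with
$\tilde\kappa_{j}(0,\Gb,\eta)=\kappa_{j}(K(\Gb),\eta)$. In
particular $\Delta(\cdot\,;\Gb,0)\in\setP_{D}$, and its coefficient
of $s^{D}$ is $\det K(\Gb)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be diagonal with entries $1$ on $T$ and $\varepsilon$
off $T$. Taking the Schur complement of the upper left block and
removing a factor $\varepsilon$ from each row in $T$, we find
\[
\varepsilon^{D}\Delta(\sigma/\varepsilon;\Gb,\varepsilon\eta)=
\det(\sigma I-\varepsilon\Ab)\,\det\big(H_{\eta}+\Lambda\Cb(\sigma
I-\varepsilon\Ab)^{-1}\Gb\big)\,.
\]
For $\sigma\neq 0$ the right side tends to
$\sigma^{D}\det(\sigma\diag\eta+K(\Gb))$ as $\varepsilon\to 0$. The
left side is a polynomial in $\sigma$ of degree at most $N$, so its
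coefficients converge as well. The claim follows, since the
coefficients of $\Delta$ are polynomials in
$(\varepsilon,\Gb,\eta)$.
\end{proof}

\begin{definition}
A $p$-by-$p$ matrix $K$ is {\em tunable} if there is
$\eta\in(\F\setminus\{0\})^{p}$ at which the functions
$\kappa_{1}(K,\cdot),\,\ldots,\,\kappa_{p-1}(K,\cdot)$ vanish and
have linearly independent gradients.
\end{definition}

By the implicit function theorem the tunable matrices form an open
set. Every $1$-by-$1$ matrix is tunable. A tunable $K$ has $\adj
K\neq 0$: this is trivial for $p=1$, and for $p\geq 2$ the gradient
of $\kappa_{1}$ is the diagonal of $\adj K$.

\section{A singular pencil}\label{sec:pencil}

In this section we construct a local gain for which the pencil
\[
P_{\Gb}(s)=\left[\begin{array}{cc}sI-\Ab&\Gb\\-\Cb&H_{0}\end{array}\right]
\]
is singular in the least degenerate way, and for which $K(\Gb)$ is
tunable. We begin with the columns on the tree.

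\begin{lemma}\label{lem:tunable}
There are a row $\ell\in\F^{T}$ and vectors $g_{e}\in U^{q}$, $e\in
T$, each vanishing outside the ends of its edge, such that
\begin{enumerate}
\item[(i)] every block of $\ell\Cb_{T}$ is nonzero on $U$,
\item[(ii)] $\ell\Cb_{T}\Ab^{t}g_{e}=0$ for all $t\geq 0$ and $e\in T$,
\item[(iii)] $\Cb_{T}\Gb_{T}$ is tunable.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomials in $A|_{U}$ form a field of degree $k$ over $\F$,
and the dual of $U$ is one-dimensional over this field. Choose
$v\in U$ with $c_{e}^{i}v\neq 0$ for all $e\in T$ and both ends
$i$. Given a subtree $T'$ of $T$ and $\ell\in\F^{T'}$, put
\[
\beta^{i}=\sum_{e\in T',\ e\ni i}\ell_{e}c_{e}^{i}|_{U}\,.
\]
Call $\ell$ regular if $\beta^{i}\neq 0$ at each vertex of $T'$.
For regular $\ell$, define the elements $\rho_{e}^{i}$ of the field
by $\ell_{e}c_{e}^{i}|_{U}=\beta^{i}\rho_{e}^{i}$, and let $g_{e}$
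have the block $\rho_{e}^{i}v$ at each end $i$ of $e$. Then
\[
\ell\Cb_{T'}\Ab^{t}g_{e}=\sum_{i\in
e}\beta^{i}A^{t}\rho_{e}^{i}v=\ell_{e}\sum_{i\in
e}c_{e}^{i}A^{t}v=0\,.
\]
Moreover $\sum_{e\ni i}\rho_{e}^{i}=1$, so $\sum_{e}g_{e}$ equals
$v$ at each vertex of $T'$. The matrix
$K^{\ell}=\Cb_{T'}\Gb_{T'}$ therefore satisfies $\ell K^{\ell}=0$
and $K^{\ell}\one=0$, where $\one$ is the column of ones. It
remains to find a regular $\ell$ with $K^{\ell}$ tunable. For a
single edge any $\ell\neq 0$ will do, and we proceed by adding
leaves.

Suppose that $\ell$ has been found for a subtree with $p$ edges,
and let $\eta^{0}$ be as in the definition of tunability. Attach an
edge $e$ that joins a vertex $i$ of the subtree to a new vertex
$j$. The row $(\ell,\,\theta)$ is regular for small $\theta\neq 0$.
We have $\rho_{e}^{j}=1$ and $\rho_{e}^{i}=O(\theta)$, and all the
columns extend analytically to $\theta=0$. Thus
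\[
K^{(\ell,\theta)}=\left[\begin{array}{cc}K_{\theta}&\theta
b_{\theta}\\a_{\theta}&\gamma_{\theta}\end{array}\right]
\]
with analytic blocks satisfying
\[
K_{0}=K^{\ell}\,,\qquad \gamma_{0}=c_{e}^{j}v\neq 0\,,\qquad
a_{0}\one=c_{e}^{i}v\neq 0\,,\qquad \ell K_{\theta}=-\theta
a_{\theta}\,.
\]
Since $\adj K_{0}\neq 0$, we have $\adj K_{0}=\omega\one\ell$ for
some $\omega\neq 0$. Jacobi's formula gives
\begin{equation}\label{eqn:jacobi}
\frac{d}{d\theta}\det K_{\theta}\Big|_{\theta=0}=-\omega
a_{0}\one\neq 0\,.
\end{equation}

Because $K^{(\ell,\theta)}$ is singular, we can define a polynomial
$\psi$ in $\sigma$ by
\begin{equation}\label{eqn:psi}
\sigma\psi(\sigma)=\det\left[\begin{array}{cc}\sigma\diag\eta+K_{\theta}&\tau\theta
b_{\theta}\\a_{\theta}&\sigma+\tau\gamma_{\theta}\end{array}\right]\,.
\end{equation}
Its coefficient of $\sigma^{p}$ is the product of the entries of
$\eta$. Let $\Psi(\eta,\theta,\tau)\in\F^{p}$ collect its lower
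coefficients. At $\tau=0$ we have
\[
\Psi=\big(\det
K_{\theta},\,\kappa_{1}(K_{\theta},\eta),\,\ldots,\,\kappa_{p-1}(K_{\theta},\eta)\big)\,.
\]
So $\Psi(\eta^{0},0,0)=0$, and by \eqref{eqn:jacobi} and the
tunability of $K_{0}$ the derivative with respect to
$(\eta,\theta)$ is onto at this point. The implicit function
theorem gives an analytic curve $(\eta(\tau),\theta(\tau))$ through
$(\eta^{0},0)$ along which $\Psi=0$.

For small $\tau\neq 0$ we have $\theta(\tau)\neq 0$. Indeed, at
$\theta=0$ the determinant \eqref{eqn:psi} has the nonzero root
$-\tau\gamma_{0}$, whereas along the curve it is a nonzero multiple
of $\sigma^{p+1}$. Hence $\theta(\tau)$ is a nonconstant analytic
function, and $\theta'(\tau)\neq 0$ for all small $\tau\neq 0$. Fix
such a $\tau$. The identity
\[
(\partial_{\eta}\Psi)\,\eta'+(\partial_{\theta}\Psi)\,\theta'+\partial_{\tau}\Psi=0
\]
shows that $\partial_{\theta}\Psi$ lies in the range of the
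derivative with respect to $(\eta,\tau)$. That derivative is
therefore onto as well. Finally,
\[
\det\big(\sigma\diag(\eta,\,1/\tau)+K^{(\ell,\theta)}\big)=\tau^{-1}\sigma\psi(\sigma)\,,
\]
so $K^{(\ell,\theta(\tau))}$ is tunable.
\end{proof}

Next we prescribe the left null space of the pencil. Consider
sequences $\ub=(u_{0},\,\ldots,\,u_{k})$ of rows in $\F^{E}$, with
$u_{0}$ vanishing off $T$. Put $u_{t}=0$ for $t>k$ and define the
covectors
\begin{equation}\label{eqn:chain}
z_{0}=u_{0}\Cb\,,\qquad z_{t+1}=z_{t}\Ab+u_{t+1}\Cb\,.
\end{equation}
Let $\setU$ be the linear space of those sequences for which
$z_{k}$ vanishes on $X_{U}$. For $\ub\in\setU$ we have
$z_{k+t}=z_{k}\Ab^{t}$ and $z_{k}\nu(\Ab)=0$. Hence every $z_{t}$
with $t\geq k$ vanishes on $X_{U}$ and is a combination of
$z_{k},\,\ldots,\,z_{\delta-1}$. We write
\[
Z={\rm span}\,\{z_{0},\,\ldots,\,z_{\delta-1}\}\,.
\]
Each $\ell\in\F^{T}$, extended by zero, gives a member $\ub(\ell)$
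of $\setU$ through $u_{t}=\chi_{t}\ell$. For this member,
\begin{equation}\label{eqn:special}
z_{t}=\ell\Cb_{T}(\Ab^{t}+\chi_{1}\Ab^{t-1}+\cdots+\chi_{t}I)\,,\qquad
0\leq t\leq k\,.
\end{equation}

\begin{lemma}\label{lem:chain}
The following hold for all $\ub$ in a dense subset of $\setU$.
\begin{enumerate}
\item[(a)] For each nonempty proper set $S$ of vertices, the rows
$z_{0}(S),\,\ldots,\,z_{\delta-1}(S)$ are linearly independent.
\item[(b)] If $w\in\F^{E}$ vanishes off $T$ and $w\Cb\in Z$, then
$w$ is a multiple of $u_{0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following finitely many conditions, where $S$ is as in
(a) and $\pi$ is an irreducible factor of $\nu$ over $\F$.
\begin{enumerate}
\item[(C1)] The rows $z_{0}(S),\,\ldots,\,z_{k-1}(S)$ are
independent on $U$.
\item[(C2)] If $k=2$, then on $X_{U}$ the covector $z_{1}$ is not a
combination of the rows of $\Cb_{T}$.
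\item[(C3)] $z_{k}(S)\,(\nu/\pi)(A)\neq 0$.
\end{enumerate}
By (C3) the rows $z_{k}(S)A^{t}$, $0\leq t<\deg\nu$, are
independent. They vanish on $U$, so (C1) gives (a). For (b),
restrict $w\Cb=\sum_{t}\alpha_{t}z_{t}$ to $X_{U}$. By (C2) only
the term $\alpha_{0}z_{0}$ can remain on the right, and then
$w=\alpha_{0}u_{0}$ by Lemma~\ref{lem:tree}.

Each condition fails on an algebraic subset of $\setU$. It is thus
enough to satisfy each one separately. By \eqref{eqn:special}, (C1)
holds for $\ub(\ell)$ when $\ell$ is the indicator of a tree edge
leaving $S$. By Lemma~\ref{lem:tree}, (C2) holds for $\ub(\ell)$
whenever $\ell\neq 0$.

Suppose that (C3) fails on all of $\setU$. The range of
$(\nu/\pi)(A)$ in $\F^{n}/U$ is a nonzero invariant subspace. After
complexifying all spaces, it contains the class of a vector
$x\notin U$ with $(A-\mu I)x\in U$ for some $\mu$. Let $\xi\in X$
be the state equal to $x$ on $S$ and to zero elsewhere. Then
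\[
\xi\notin X_{U}\,,\qquad (\Ab-\mu I)\xi\in X_{U}\,,\qquad
z_{k}\xi=0\ \mbox{ for all }\ \ub\in\setU\,.
\]
Let $\setR$ be the span of the rows of $\Cb\Ab^{t}$, $0\leq t<k$,
and of $\Cb_{T}\Ab^{k}$. As $\ub$ ranges over $\setU$, the covector
$z_{k}$ ranges over $\setR\cap X_{U}^{\perp}$, where $\perp$
denotes the annihilator. Therefore $\xi=\xi'+\xi''$ with
$\xi'\in\setR^{\perp}$ and $\xi''\in X_{U}$. The vector $(\Ab-\mu
I)\xi'$ lies in $X_{U}$ and is annihilated by $\Cb_{T}\Ab^{t}$ for
$0\leq t<k$. By Lemma~\ref{lem:tree} it is zero. Since also
$\Cb\xi'=0$, observability gives $\xi'=0$. This contradicts
$\xi\notin X_{U}$.
\end{proof}

Fix $\ub\in\setU$ satisfying (a) and (b). Both properties persist
under complexification. Let $h_{e}$ be the diagonal entries of
$H_{0}$, so that $h_{e}=0$ on $T$ and $h_{e}=1$ off $T$. Denote by
$\setG(\ub)$ the affine space of local gains with
\begin{equation}\label{eqn:affine}
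z_{t}g_{e}=-h_{e}u_{t+1,e}\qquad\mbox{for all}\ t\geq 0\
\mbox{and}\ e\in E\,.
\end{equation}
These conditions concern each column separately. They can be met
for $t<\delta$, by (a) applied to one end of $e$. They then hold
for all $t$, since the right side is zero for $t\geq k$. So
$\setG(\ub)$ is nonempty. Define
\[
z(s)=s^{k}\nu(s)\sum_{t\geq 0}z_{t}s^{-t-1}\,,\qquad
u(s)=s^{k}\nu(s)\sum_{t=0}^{k}u_{t}s^{-t}\,.
\]
Both are polynomials, because $\sum_{t\geq
k}z_{t}s^{-t-1}=s^{-k}z_{k}(sI-\Ab)^{-1}$ and $z_{k}\nu(\Ab)=0$.
The degree of $z(s)$ is $\delta-1$, and its coefficients arise from
$z_{0},\,\ldots,\,z_{\delta-1}$ by a triangular transformation with
unit diagonal. In particular $z(s)\neq 0$ for every $s\in\Complex$.
By \eqref{eqn:chain}, \eqref{eqn:affine}, and $h_{e}u_{0,e}=0$,
\begin{equation}\label{eqn:left}
(z(s),\,u(s))\,P_{\Gb}(s)=0\qquad\mbox{for all}\
\Gb\in\setG(\ub)\,.
\end{equation}
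The next lemma says that, for most of these gains, there are no
other left null vectors.

\begin{lemma}\label{lem:corank}
For all $\Gb$ in a dense subset of $\setG(\ub)$, the matrix
$P_{\Gb}(s)$ has corank exactly one at every $s\in\Complex$.
\end{lemma}

\begin{proof}
We complexify and show that the exceptional gains lie in a proper
algebraic subset of $\setG=\setG(\ub)$. This also proves the real
case, since such a subset meets the real points of $\setG$ in a
nowhere dense set. A left null vector $(\zeta,\,w)$ of $P_{\Gb}(s)$
is a solution of
\begin{equation}\label{eqn:null}
\zeta(sI-\Ab)=w\Cb\,,\qquad \zeta g_{e}+h_{e}w_{e}=0\quad(e\in
E)\,.
\end{equation}
It is determined by $\zeta$: the second equation gives $w$ off $T$,
and the first then gives $w$ on $T$.

{\em Null vectors with $\zeta\in Z$.} Write
$\zeta=\sum_{t<\delta}\alpha_{t}z_{t}$. By \eqref{eqn:affine}, the
row $w'=w-\sum_{t}\alpha_{t}u_{t+1}$ vanishes off $T$. By
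\eqref{eqn:chain},
\[
\sum_{t<\delta}\alpha_{t}(sz_{t}-z_{t+1})=w'\Cb\,.
\]
Property (b) makes this vector a multiple of $z_{0}$. The vectors
$sz_{t}-z_{t+1}$, $0\leq t\leq\delta-2$, form a basis of $Z$ modulo
$z_{0}$. Hence the admissible $\alpha$ form a line, and
$(\zeta,\,w)$ is a multiple of $(z(s),\,u(s))$.

{\em Null vectors with $\zeta\notin Z$.} Call an edge {\em loose}
for $\zeta$ if no member of $Z$ agrees with $\zeta$ at both of its
ends. By \eqref{eqn:affine}, $\zeta g_{e}$ is a nonconstant affine
function on $\setG$ when $e$ is loose, and is constant otherwise.
By (a), two members of $Z$ that agree at one vertex are equal. So
on a connected subgraph with at least one edge and no loose edges,
$\zeta$ agrees with a single member of $Z$. In particular, if
$\zeta\notin Z$, then deleting its loose edges disconnects the
graph.

Fix a set $J\subset E$ whose deletion leaves the components
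$S_{1},\,\ldots,\,S_{m}$, with $m\geq 2$. Let $\setW_{J}(s)$ be the
linear space of the pairs $(\zeta,\,w)$ that have no loose edge
outside $J$ and that satisfy the first equation in \eqref{eqn:null}
and the second for all $e\notin J$. This space does not depend on
$\Gb\in\setG$. We claim that
\begin{equation}\label{eqn:count}
\dim\setW_{J}(s)\leq|J|\qquad\mbox{for all}\ s\in\Complex\,.
\end{equation}

Let $\bar X\subset X$ be the invariant subspace of the states that
are constant on each component, and consider the map
\[
(\zeta,\,w)\mapsto(\zeta|_{\bar X},\,w_{J})\,.
\]
It is injective on $\setW_{J}(s)$. Indeed, $\zeta|_{\bar X}=0$
means that $\zeta(S_{i})=0$ for each $i$. Then $\zeta$ vanishes on
$S_{i}$, trivially if $S_{i}$ is a single vertex and by (a)
otherwise. If also $w_{J}=0$, then $w$ vanishes off $T$, and
$w\Cb=0$ gives $w=0$. Now the rows $\Cb_{e}$ with $e\notin J$
vanish on $\bar X$. So the image of the map consists of solutions
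of
\[
\bar\zeta(sI-\Ab)=w_{J}\Cb_{J}\quad\mbox{on}\ \bar X\,,
\]
and the restriction of $[\Cb_{J},\,\Ab]$ to $\bar X$ is observable.
By the PBH test these solutions form a space of dimension $|J|$.
This proves \eqref{eqn:count}.

Consider the constructible set of all $(s,\zeta,w,\Gb)$ such that
$\Gb\in\setG$, the equations \eqref{eqn:null} hold, and the set of
loose edges of $\zeta$ is exactly $J$. By \eqref{eqn:count} the
triples $(s,\zeta,w)$ that occur form a set of dimension at most
$1+|J|$. Each triple imposes $|J|$ independent affine conditions on
$\Gb$, one on each column in $J$. So the whole set has dimension at
most $\dim\setG+1$. On the other hand, every nonempty fiber of its
projection to $\setG$ has dimension at least two: along with
$(\zeta,\,w)$ it contains $\alpha(\zeta,\,w)+\beta(z(s),\,u(s))$
for all $\alpha\neq 0$ and all $\beta$. The projection therefore
has dimension at most $\dim\setG-1$. There are finitely many sets
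$J$, and the lemma follows.
\end{proof}

We shall use a classical fact on singular pencils, due to
Kronecker: a nonzero polynomial vector of least degree in the null
space of a matrix pencil has linearly independent coefficient
vectors \cite[Chapter~XII, \S3]{gantmacher59}.

\begin{lemma}\label{lem:onto}
Let $\Gb\in\setG(\ub)$ be as in Lemma~\ref{lem:corank}, and suppose
that $\adj K(\Gb)\neq 0$. Then the map
$\Gb'\mapsto\Delta(\cdot\,;\Gb',0)$, from the space of all local
gains to $\setP_{D}$, has a surjective derivative at $\Gb$.
\end{lemma}

\begin{proof}
The row $(z(s),\,u(s))$ spans the left null space of $P_{\Gb}(s)$
and has no complex zeros. Hence
\[
\adj P_{\Gb}(s)=p(s)\,(z(s),\,u(s))\,,\qquad
p(s)=\left[\begin{array}{c}x(s)\\y(s)\end{array}\right]\,,
\]
for a polynomial column $p(s)$ over $\F$. Since the corank is
always one, $p(s)$ has no zeros either. It is thus a null vector of
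least degree, and
\begin{equation}\label{eqn:right}
\Ab x=sx+\Gb y\,,\qquad \Cb x=H_{0}y\,.
\end{equation}
The first equation shows that $\deg x<\deg y$. Put $d=\deg y=\deg
p$.

The derivative in the direction $\Gb'$ is
$\sum_{e}(z(s)g'_{e})\,y_{e}(s)$. By (a), $z(s)g'_{e}$ can be any
member of $\setP_{\delta-1}$. So the range of the derivative is
\[
\setI=\sum_{e\in E}y_{e}\,\setP_{\delta-1}\subset\setP_{D}\,.
\]

We first show that $\setI$ contains a polynomial of degree $D$.
Since $u_{0}\neq 0$ is a left null vector of $K(\Gb)$, we have
$\adj K(\Gb)=fu_{0}$ for a column $f\neq 0$. The derivative of
$\det K$ in the direction $\Gb'$ is then $\sum_{e\in
T}f_{e}\,z_{0}g'_{e}$, which is not identically zero, by (a). By
Lemma~\ref{lem:scale} this is the derivative of the coefficient of
$s^{D}$. Hence $d+\delta-1=D$, and $\setI$ contains polynomials of
each degree from $d$ to $D$.

It remains to show that $\setP_{d}\subset\setI$. By Kronecker's
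fact the entries of $p(s)$ span $\setP_{d}$. The entries of $y$ lie
in $\setI$. From \eqref{eqn:right} we obtain
\[
\Cb\Ab^{t}x=s^{t}H_{0}y+\sum_{j<t}s^{t-1-j}\Cb\Ab^{j}\Gb y\,,
\]
whose entries lie in $\setI$ when $t<\delta$. The rows of
$\Cb\Ab^{t}$, $0\leq t<\delta$, span the dual of $X$, because the
array is observable and the minimal polynomial of $A$ has degree at
most $\delta$. So the entries of $x$ lie in $\setI$ too.
\end{proof}

We can now put the pieces together.

\begin{proposition}\label{prop:base}
There is a local gain $\Gb^{0}$ over $\F$ such that $K(\Gb^{0})$ is
tunable, $\Delta(\cdot\,;\Gb^{0},0)=0$, and the derivative of
$\Gb\mapsto\Delta(\cdot\,;\Gb,0)$ at $\Gb^{0}$ is onto $\setP_{D}$.
\end{proposition}

\begin{proof}
Take $\ell$ and $g_{e}$, $e\in T$, from Lemma~\ref{lem:tunable}.
For $\ub(\ell)$, by \eqref{eqn:special}, the covectors
$z_{0},\,\ldots,\,z_{k-1}$ annihilate these $g_{e}$, and at each
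vertex their blocks are independent on $U$. So for every
$\ub\in\setU$ near $\ub(\ell)$ we can move each $g_{e}$ slightly,
within $U^{q}$ and keeping its support, so that it is annihilated
by the new $z_{0},\,\ldots,\,z_{k-1}$. The later $z_{t}$ vanish on
$X_{U}$. Hence \eqref{eqn:affine} holds for $e\in T$.

Choose such a $\ub$ as in Lemma~\ref{lem:chain}, so close to
$\ub(\ell)$ that $\Cb_{T}\Gb_{T}$ is still tunable. Complete
$\Gb_{T}$ to a member of $\setG(\ub)$. A further small perturbation
within $\setG(\ub)$ keeps $K$ tunable and produces a gain $\Gb^{0}$
as in Lemma~\ref{lem:corank}. Now apply \eqref{eqn:left} and
Lemma~\ref{lem:onto}.
\end{proof}

\section{Observability and spectrum assignment}\label{sec:main}

This section contains the main theorem, its consequences for
discrete time and for detectable arrays, and two examples. In the
theorem, the equivalence of the first three conditions is Tuna's;
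the last two are our addition.

\begin{theorem}\label{thm:main}
For an array $[(C_{ij}),\,A]$ over $\F\in\{\Real,\,\Complex\}$ the
following are equivalent.
\begin{enumerate}
\item The array is observable.
\item The interconnection graph is connected.
\item Every eigengraph is connected.
\item Every monic $\varphi\in\F[s]$ of degree $n(q-1)$ is the
disagreement polynomial of \eqref{eqn:loop} for some gains
$G_{ij}\in\F^{n\times m_{ij}}$.
\item For every $\lambda>0$ there are gains $G_{ij}\in\F^{n\times
m_{ij}}$ under which all solutions of \eqref{eqn:loop} satisfy
$e^{\lambda t}\|x_{i}(t)-x_{j}(t)\|\to 0$ for all $i,\,j$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em 1$\iff$2$\iff$3.} This is Proposition~\ref{prop:tuna}.

{\em 1$\implies$4.} Write
$\varphi(s)=\sum_{i=0}^{N}\varphi_{i}s^{i}$ and
$\Pi(\eta)=\prod_{e\in T}\eta_{e}$. By \eqref{eqn:schur} it is
enough to solve
\begin{equation}\label{eqn:goal}
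\Delta(s;\Gb,\varepsilon\eta)=\varepsilon^{r}\Pi(\eta)\varphi(s)
\end{equation}
with $\varepsilon\neq 0$ and $\Pi(\eta)\neq 0$. The coefficients of
$s^{N}$ agree automatically. Let $[\,\cdot\,]_{D}$ denote the part
of a polynomial of degree at most $D$. By Lemma~\ref{lem:scale},
for $\varepsilon\neq 0$ the equation \eqref{eqn:goal} is equivalent
to the system
\begin{align*}
\big[\Delta(\cdot\,;\Gb,\varepsilon\eta)-\varepsilon^{r}\Pi(\eta)\varphi\big]_{D}&=0\,,\\
\tilde\kappa_{j}(\varepsilon,\Gb,\eta)-\varepsilon^{r-j}\Pi(\eta)\varphi_{D+j}&=0\,,\qquad
1\leq j\leq r-1\,.
\end{align*}
This system is polynomial in $(\varepsilon,\Gb,\eta)$. At
$\varepsilon=0$ it becomes
\[
\Delta(\cdot\,;\Gb,0)=0\,,\qquad
\kappa_{j}(K(\Gb),\eta)=0\quad(1\leq j\leq r-1)\,.
\]
It is solved by the gain $\Gb^{0}$ of Proposition~\ref{prop:base}
together with a vector $\eta^{0}$ that witnesses the tunability of
$K(\Gb^{0})$. At this solution the first equation does not involve
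$\eta$ and has a surjective derivative in $\Gb$, while the others
have a surjective derivative in $\eta$. The derivative of the whole
system in $(\Gb,\eta)$ is therefore onto. By the implicit function
theorem over $\F$, for each small $\varepsilon\neq 0$ there is a
solution $(\Gb,\eta)$ near $(\Gb^{0},\eta^{0})$. In particular
$\Pi(\eta)\neq 0$, and the local gain $\Gb
H_{\varepsilon\eta}^{-1}$ has the disagreement polynomial
$\varphi$.

{\em 4$\implies$5.} Take $\varphi(s)=(s+\lambda+1)^{N}$.

{\em 5$\implies$1.} If the array is not observable, then $\Ab$ has
a complex eigenvector in ${\rm null}\,\Cb$. Its eigenvalue $\mu$ is
an eigenvalue of $\Ab-\Gb\Cb$ for every $\Gb$. So condition 5 fails
for $\lambda>-{\rm Re}\,\mu$.
\end{proof}

Condition 4 is purely algebraic. It therefore applies equally to
the discrete-time closed loop
\begin{equation}\label{eqn:dt}
x_{i}^{+}=Ax_{i}-\sum_{j=1}^{q}G_{ij}C_{ij}(x_{i}-x_{j})\,,\qquad
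i=1,\,2,\,\ldots,\,q\,.
\end{equation}
The choice $\varphi(s)=s^{N}$ gives the following.

\begin{corollary}
If the array is observable, there are gains over $\F$ under which
every solution of \eqref{eqn:dt} satisfies $x_{1}=\cdots=x_{q}$
after at most $n(q-1)$ steps.
\end{corollary}

{\em An example.} Take $q=3$, $A=\diag(1,\,2)$, and
\[
C_{12}=[\,1\ \ 0\,]\,,\qquad C_{13}=[\,0\ \ 1\,]\,,\qquad
C_{23}=[\,1\ \ 1\,]\,.
\]
Both modes are unstable and two of the three links are
undetectable, so the results of \cite{tuna14} do not apply. The
eigengraphs are the paths $1$--$2$--$3$ and $1$--$3$--$2$, which
cross the link between $2$ and $3$ in opposite directions. A monic
real quartic can be written as
$\varphi=(s^{2}+f_{1}s+f_{0})(s^{2}+g_{1}s+g_{0})$ with real
coefficients. Put $\alpha=-1-g_{0}-g_{1}$ and
$\beta=4+g_{0}+2g_{1}$, and choose
\begin{align*}
G_{12}&=[\,0\ \ 1\,]^{T}\,, & G_{13}&=[\,-f_{0}\ \ 0\,]^{T}\,, &
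G_{23}&=[\,0\ \ \beta\,]^{T}\,,\\
G_{21}&=[\,1+f_{1}\ \ 0\,]^{T}\,, & G_{31}&=[\,0\ \ 2\,]^{T}\,, &
G_{32}&=[\,\alpha\ \ 0\,]^{T}\,.
\end{align*}
Write $x_{i}=[\,a_{i}\ \ b_{i}\,]^{T}$. In the coordinates
$(a_{2}-a_{1},\,b_{3}-b_{1},\,a_{3}-a_{2},\,b_{3}-b_{2})$ we have
\[
\Ab-\Gb\Cb=\left[\begin{array}{cccc}
-f_{1}&f_{0}&0&0\\
-1&0&0&0\\
1+f_{1}&0&1-\alpha&-\alpha\\
0&-2&-\beta&2-\beta
\end{array}\right]\,,
\]
whose characteristic polynomial is $\varphi$.

{\em A counterexample.} Two natural restrictions on the gains would
make the theorem false over $\Real$. Take $n=1$, $q=3$, $A=0$,
$C_{12}=C_{13}=1$, and $C_{23}=0$. This array is observable. If we
require $G_{ij}=G_{ji}$, the closed-loop matrix is symmetric. If we
require that the first system be a leader, $G_{1j}=0$, it is
triangular. In both cases its eigenvalues are real, so $s^{2}+1$
cannot be assigned.

When some eigengraphs are disconnected, their eigenvalues cannot be
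removed from the disagreement polynomial. The next theorem shows
that this is the only obstruction to stabilization, for any of the
usual notions of stability.

\begin{theorem}\label{thm:region}
Let $\Omega\subset\Complex$ be symmetric about the real axis and
contain a real number. There are gains over $\F$ for which all
roots of the disagreement polynomial lie in $\Omega$ if and only if
the eigengraphs $\Gamma(C_{ij}V_{\mu})$ with $\mu\notin\Omega$ are
connected.
\end{theorem}

\begin{proof}
If $\Gamma(C_{ij}V_{\mu})$ is disconnected, there is a state with
zero outputs whose blocks lie in ${\rm range}\,V_{\mu}$ and are not
all equal. Its class is an eigenvector of $\Ab-\Gb\Cb$ with
eigenvalue $\mu$ for every $\Gb$. This proves necessity.

For sufficiency, write $\F^{n}=M_{1}\oplus M_{2}$, where $M_{1}$
and $M_{2}$ are the spectral subspaces of $A$ for the eigenvalues
outside and inside $\Omega$. If $M_{1}=0$, take zero gains.
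Otherwise the array $[(C_{ij}|_{M_{1}}),\,A|_{M_{1}}]$ has only
connected eigengraphs. By Theorem~\ref{thm:main} there are gains
with range in $M_{1}$ that place all of its disagreement roots at a
real point of $\Omega$. Apply the same gains to the full array. The
components in $M_{2}$ remain uncoupled, so the closed loop is block
triangular, and the remaining roots are eigenvalues of
$A|_{M_{2}}$.
\end{proof}

Say that a closed loop {\em synchronizes} if $x_{i}-x_{j}\to 0$ for
all $i,\,j$ and all initial conditions. Taking for $\Omega$ the
open left half-plane or the open unit disc, and using
Proposition~\ref{prop:tuna}, we obtain the exact conditions for the
two synchronization problems of \cite{tuna14}.

\begin{corollary}\label{cor:det}
There are gains over $\F$ under which \eqref{eqn:loop} synchronizes
if and only if the array is detectable. There are gains over $\F$
under which \eqref{eqn:dt} synchronizes if and only if the
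eigengraphs with $|\mu|\geq 1$ are connected.
\end{corollary}

\section{Conclusion}

We have shown that connectivity of the matrix-weighted
interconnection graph is equivalent to exact assignability of the
disagreement spectrum by static local gains, over the field of the
data. Thus each relative output need only be fed to the two systems
between which it is measured, and no controller states or further
communication are required. Detectability turned out to be
necessary and sufficient for synchronization by such gains.

Two limitations remain. Although the feedback is local, its design
uses the model of the whole array, and the proof gives no bound on
the size of the gains. Also, our argument uses the observability of
the entire array, or of its unstable part. We have not settled
whether the pairwise observability of \cite{tuna16} is enough to
synchronize a given pair of systems by static local gains when the
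array itself is undetectable.

\begin{thebibliography}{99}

\bibitem{corfmat76}
J.~P. Corfmat and A.~S. Morse. Decentralized control of linear
multivariable systems. {\em Automatica}, 12:479--495, 1976.

\bibitem{drew00}
J.~H. Drew, C.~R. Johnson, D.~D. Olesky, and P.~van den Driessche.
Spectrally arbitrary patterns. {\em Linear Algebra and its
Applications}, 308:121--137, 2000.

\bibitem{eremenko02}
A.~Eremenko and A.~Gabrielov. Pole placement by static output
feedback for generic linear systems. {\em SIAM Journal on Control
and Optimization}, 41:303--312, 2002.

\bibitem{gantmacher59}
F.~R. Gantmacher. {\em The Theory of Matrices}, volume~2. Chelsea,
1959.

\bibitem{leventides95}
J.~Leventides and N.~Karcanias. Global asymptotic linearisation of
the pole placement map: a closed-form solution for the constant
output feedback problem. {\em Automatica}, 31:1303--1309, 1995.

\bibitem{rosenthal95}
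J.~Rosenthal, J.~M. Schumacher, and J.~C. Willems. Generic
eigenvalue assignment by memoryless real output feedback. {\em
Systems \& Control Letters}, 26:253--260, 1995.

\bibitem{tuna08}
S.~E. Tuna. LQR-based coupling gain for synchronization of linear
systems. arXiv:0801.3390, 2008.

\bibitem{tuna14}
S.~E. Tuna. Synchronization under matrix-weighted Laplacian. {\em
Automatica}, 73:76--81, 2016. arXiv:1408.1588.

\bibitem{tuna16}
S.~E. Tuna. Observability through matrix-weighted graph.
arXiv:1603.07637, 2016.

\bibitem{tuna19}
S.~E. Tuna. Synchronization of linear systems via relative
actuation. {\em Systems \& Control Letters}, 134:104527, 2019.
arXiv:1611.02350.

\bibitem{wang18}
L.~Wang and A.~S. Morse. A distributed observer for a
time-invariant linear system. {\em IEEE Transactions on Automatic
Control}, 63:2123--2130, 2018. arXiv:1609.05800.

\bibitem{wang73}
S.-H. Wang and E.~J. Davison. On the stabilization of decentralized
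control systems. {\em IEEE Transactions on Automatic Control},
18:473--478, 1973.

\bibitem{wang96}
X.~A. Wang. Grassmannian, central projection, and output feedback
pole assignment of linear systems. {\em IEEE Transactions on
Automatic Control}, 41:786--794, 1996.

\bibitem{wonham67}
W.~M. Wonham. On pole assignment in multi-input controllable linear
systems. {\em IEEE Transactions on Automatic Control}, 12:660--665,
1967.

\end{thebibliography}
\end{document}
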